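\documentclass[twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\NP}{{\rm NP}}
\newcommand{\HP}{{\rm HP}}
\newcommand{\GNP}{{\rm GNP}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\fr}[1]{\left\langle #1\right\rangle}

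\begin{document}

\title[Exponential sums and nearly supersingular curves]
{Exponential sums of large degree and\\ nearly supersingular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11,14}

\begin{abstract}
Fix a prime $p$ and $\epsilon>0$. We prove that every curve of genus $h$ over
$\overline\F_p$ has a double cover of each genus $g\geq C(p,\epsilon)(h+1)$
whose Newton polygon lies within $\epsilon g$ of the supersingular one. Hence
$\cM_g$ meets a union of Newton strata of codimension nearly $g^2/4$ in a
subvariety of dimension linear in $g$. The same phenomenon limits the range of
Wan's conjecture, proved by Zhu in fixed degree, that generic Newton polygons
of one-variable exponential sums tend to the Hodge polygon. For every $p$ and
every polynomial of degree $d$ prime to $p$, adding generic terms of degree at
most $e$ brings the Newton polygon within $2d^2/(e(p-1))$ of the Hodge
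polygon. The resulting threshold $d=o(ep)$ is sharp. Far beyond it, almost all
slopes of every polynomial $x^d+V(x)$ with $\deg V\leq e$ are close to $1/2$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Throughout, $p$ is a prime and $k=\overline\F_p$. We write $\ord$ for the
$p$-adic valuation with $\ord p=1$, and $\fr{x}$ for the fractional part of
$x$. Curves are smooth, projective and geometrically connected. Let $d\geq 3$
be prime to $p$, let $q=p^a$, and let $f\in\F_q[x]$ have degree $d$. For a
primitive $p$-th root of unity $\zeta_p$, the series
$$
L(f;T):=\exp\Big(\sum_{\ell\geq1}\frac{T^\ell}{\ell}
\sum_{x\in\F_{q^\ell}}\zeta_p^{\Tr_{\F_{q^\ell}/\F_p}f(x)}\Big)
$$
is a polynomial of degree $d-1$. Its {\em slopes}
$\lambda_1\leq\cdots\leq\lambda_{d-1}$ are the valuations of its reciprocal
roots divided by $a$, and they satisfy $\lambda_i+\lambda_{d-i}=1$. We regard
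the Newton polygon as the function $\NP(f)(n)=\lambda_1+\cdots+\lambda_n$ on
$0\leq n\leq d-1$. It does not depend on $q$, and it is bounded below by the
Hodge polygon $\HP(n)=\frac{n(n+1)}{2d}$.

Zhu \cite{Zhu:1,Zhu:2} proved the one-variable case of a conjecture of Wan
\cite{Wan}: for fixed $d$, the Newton polygons of the reductions of a general
polynomial over $\overline\Q$ tend to $\HP$ as $p\to\infty$. The generic
polygon was found for $p>3d$ by Blache and F\'erard \cite{BF}, and families
with few terms are treated for large $p$ in \cite{Yang,Zhu:1,Zhu:3}. In these
results $p$ is large compared with $d$. On the other hand, one motivation in
\cite{Zhu:2} was to understand why some curves have Newton polygons far above
the ordinary one. That question is most interesting when $p$ is fixed and the
genus grows. In this paper $p$ and $d$ are unrelated.

For $1\leq e<d$ let $\GNP(f;e)$ be the Newton polygon of
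$f+a_ex^e+\cdots+a_1x$ for $(a_1,\ldots,a_e)$ in a sufficiently small dense
open subset of $\A^e(k)$.

\begin{theorem}\label{T:threshold}
Let $1\leq e<d$.

1) For every $f\in k[x]$ of degree $d$ and every $0\leq n\leq d-1$,
$$
0\leq \GNP(f;e)(n)-\HP(n)\leq \frac{2d^2}{e(p-1)}.
$$

2) If $e\leq d/2$ and $p\not\equiv1\bmod d$, then
$$
\max_n\big(\GNP(x^d;e)(n)-\HP(n)\big)\geq
\frac{1}{160}\min\Big(d,\ \frac{d^2}{e(p-1)}\Big).
$$
\end{theorem}

So along any sequence of triples $(p,d,e)$ as in 2), the polygons
$\GNP(f;e)$, rescaled by $1/d$, approach the rescaled Hodge polygon for all
choices of $f$ if and only if $d=o(ep)$. Part 2) comes from a lower bound that
moves from the Hodge polygon towards Stickelberger's polygon as $d/e$ grows.

\begin{theorem}\label{T:lacunary}
Let $f=cx^d+V(x)\in k[x]$ with $c\neq0$ and $\deg V\leq e$, where
$1\leq e<d$. Let $w_0,w_1,\ldots$ be finitely many nonnegative real numbers
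with $\sum w_r=1$ and $\sum w_rp^r\leq d/e$. Then $\NP(f)$ lies on or above
the convex polygon with slopes
$$
s_i=\sum_r w_r\fr{p^ri/d},\qquad 1\leq i\leq d-1.
$$
In particular, if $N\geq1$ is an integer with $p^{N-1}\leq d/e$, then
$$
\frac1{d-1}\sum_{i=1}^{d-1}\Big(\lambda_i-\frac12\Big)^2\leq\frac1N.
$$
\end{theorem}

An earlier lower bound in terms of the two highest exponents is due to Liu and
Liu \cite{LL}. For polynomials in a power of $x$ there is the
Hodge--Stickelberger polygon of \cite{BFZ}, and for the first slope there is
Blache's $p$-density \cite{Blache}.

Theorem \ref{T:lacunary} allows a positive proportion of the coefficients to
vary freely while most slopes stay near $1/2$. Our main result shows that this
is a general feature of curves in characteristic $p$. For a curve $Y$ over $k$
of genus $g$, with Frobenius slopes $\lambda_1,\ldots,\lambda_{2g}$, put
$$
\delta(Y):=\sum_{i=1}^{2g}\Big|\lambda_i-\frac12\Big|
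=\sum_{\lambda_i<1/2}(1-2\lambda_i).
$$
This is twice the largest vertical distance between the Newton polygon of $Y$
and the supersingular polygon. It is $g$ for ordinary curves and $0$ exactly
for supersingular ones.

\begin{theorem}\label{T:cover}
Let $X$ be any curve of genus $h$ over $k$, and let $N\geq1$ be an integer.
For every $g\geq10(h+1)p^{4N}$ there is a separable double cover $Y\to X$ of
genus $g$ with
$$
\delta(Y)\leq \frac{5g}{\sqrt N}.
$$
\end{theorem}

The linear dependence on $h$ cannot be improved, because
$\delta(Y)\geq\delta(X)=h$ when $X$ is ordinary.

\begin{corollary}\label{C:moduli}
Let $0<\epsilon<1/2$, let $N=\lceil 25/\epsilon^2\rceil$, and let
$g\geq30p^{4N}$. The closed subset of $\cM_g\otimes k$ where
$\delta\leq\epsilon g$ has dimension at least $\frac{3g}{10p^{4N}}-9$. In the
moduli space $\cA_g\otimes k$ of principally polarized abelian varieties, the
same condition has codimension at least $(1-2\epsilon)g^2/4$.
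\end{corollary}

\begin{corollary}\label{C:good}
For every finite field $\F_q$ and every $\epsilon>0$ there are $c>0$ and
curves $Y$ over $\F_q$ of arbitrarily large genus $g$ with
$\#Y(\F_q)\geq cg$ and $\delta(Y)\leq\epsilon g$.
\end{corollary}

\begin{remark}
(i) Which Newton polygons occur for curves, and in how many moduli, is a
long-standing problem; see the survey \cite{Pries}. A count of dimensions
suggests that $\cM_g$ should miss the strata of codimension greater than
$3g-3$. The supersingular stratum has codimension about $g^2/4$. Van der Geer
and van der Vlugt \cite{GV} nevertheless found supersingular curves of every
genus for $p=2$. For Fermat varieties and related isolated examples,
concentration of the slopes at the middle value was derived from
Stickelberger's theorem in \cite{Griffon,Ulmer}.

(ii) Large families with unlikely Newton polygons were constructed by Li,
Mantovan, Pries and Tang \cite{LMPT}, Booher and Pries \cite{BP}, and
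Kramer-Miller \cite{KM}; see also \cite{KMU}. The bounds used there come from
the signature or the Swan conductors of a cover. For instance, the Hodge bound
for Artin--Schreier curves of large conductor gives only
$\delta\leq(\frac12+o(1))g$. As far as we know, Corollary \ref{C:moduli} gives
the first families of dimension proportional to $g$ with $\delta/g$
arbitrarily small.

(iii) We do not construct exactly supersingular curves of every genus, and we
do not claim that the dependence on $\epsilon$ is optimal. Nor do we determine
the limit of $\GNP(x^d;e)$ when $d/(ep)$ tends to a positive constant.
\end{remark}

Section \ref{S:Dwork} collects the facts from Dwork's theory that we use.
Section \ref{S:lower} proves Theorem \ref{T:lacunary} and Theorem
\ref{T:threshold}\,2). Section \ref{S:generic} proves Theorem
\ref{T:threshold}\,1). When $d$ is large compared with $p$ the Frobenius
matrix cannot be triangularized as in \cite{Zhu:2}, and we use the connection
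instead. Section \ref{S:Witt} contains the key estimate for curves,
Proposition \ref{P:fibre}. Theorem \ref{T:cover} and its corollaries are
deduced in Section \ref{S:cover}. The last two sections are independent of the
others.

\section{Dwork theory in arbitrary degree}\label{S:Dwork}

The material in this section is standard; see \cite{Dwork,Sperber,Berthelot}.
Adding a constant to $f$ multiplies the reciprocal roots by a root of unity,
so we assume $f=\sum_{i=1}^dc_ix^i$. Let $\hat c_i$ be the Teichm\"uller lift
of $c_i$, and let $\sigma$ be the Frobenius of $W(k)$.

Let $E(x)\in\Z_p[[x]]$ be the Artin--Hasse exponential, and let $\gamma$
satisfy $E(\gamma)=\zeta_p$ and $\ord\gamma=\frac1{p-1}$. Let $\sigma$ fix
$\gamma$. Write $\prod_iE(\gamma\hat c_ix^i)=\sum_mG_mx^m$, with $G_m=0$ for
$m<0$, and put
$$
A:=(G_{pi-j})_{i,j\geq1},\qquad
C(T):=\det(1-TA^{\sigma^{a-1}}\cdots A^\sigma A).
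$$
The series $C(T)$ is entire, and Dwork's trace formula reads
\begin{equation}\label{E:trace}
C(T)=L(f;T)\,(1-qT)\,C(qT).
\end{equation}

For Section \ref{S:generic} we need the cohomology of the family that defines
$\GNP(f;e)$. Here we assume $p\geq3$. After translating the $a_t$ we may
assume $c_i=0$ for $i\leq e$. Let $\pi^{p-1}=-p$, let $\varpi$ be a root of
$\pi$ of some order, and let $K=W(k)[1/p](\varpi)$. Let
$R=K\langle a_1,\ldots,a_e\rangle$ be the Tate algebra, with its Gauss
valuation $\ord$. Extend $\sigma$ by $\sigma(\varpi)=\varpi$ and
$\sigma(a_t)=a_t^p$. Write
$$
\hat f=\sum_{t\leq e}a_tx^t+\sum_{i>e}\hat c_ix^i=\sum_{i=1}^db_ix^i,
\qquad D=x\frac{\partial}{\partial x}+\pi x\frac{\partial\hat f}{\partial x}.
$$
The module $H=xR[x]/D(R[x])$ is free with basis $x,\ldots,x^{d-1}$. It carries
the connection
$$
\nabla_t=\frac{\partial}{\partial a_t}+\pi x^t,\qquad 1\leq t\leq e.
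$$
Let $\theta(x)=\exp(\pi(x-x^p))$ and $\psi(\sum B_jx^j)=\sum B_{pj}x^j$. The
operator $\psi\circ\prod_i\theta(b_ix^i)$ induces a horizontal isomorphism
$\alpha:H\to\sigma^*H$, where power series are reduced to the basis term by
term. We view $F=p\alpha^{-1}$ as a $\sigma$-linear endomorphism of $H$, so
that
\begin{equation}\label{E:horizontal}
\nabla_tF=pa_t^{p-1}F\nabla_t.
\end{equation}
At a point of $\A^e(k)$ the slopes of $F$ are the numbers $1-\lambda_i$ of the
corresponding polynomial. By symmetry these are the $\lambda_i$ again. By the
Grothendieck--Katz specialization theorem \cite[2.3.1]{Katz}, the Newton
polygon of $F$ at the generic point is $\GNP(f;e)$.

For real $s$ put $v_s(\sum B_jx^j)=\inf_j(\ord B_j-sj)$. We define $v_s$ on
$H$ and $\sigma^*H$ through their monomial bases.

\begin{lemma}\label{L:norm}
1) If $s\geq\frac1{d(p-1)}$, the reduction map $xR[x]\to H$ does not decrease
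$v_s$.

2) Let $s_0=\frac{p-1}{p^2d}$. Then $v_{ps_0}(\alpha B)\geq v_{s_0}(B)$ for
all $B\in H$.
\end{lemma}

\begin{proof}
For $j\geq0$ we have in $H$
$$
x^{j+d}=-\frac1{\pi db_d}\Big(jx^j+\pi\sum_{i<d}ib_ix^{i+j}\Big).
$$
Since $db_d$ is a unit, the right side has $v_s\geq-s(j+d)$. This proves 1),
and the same holds for $\sigma^*H$. The coefficient of $x^m$ in $\theta$ has
valuation at least $m(p-1)/p^2$, so $v_{s_0}(\prod_i\theta(b_ix^i))\geq0$. We
also have $v_{ps}(\psi B)\geq v_s(B)$. Finally $ps_0>\frac1{d(p-1)}$ because
$p\geq3$. So 2) follows from 1).
\end{proof}

\section{A lower bound for lacunary polynomials}\label{S:lower}

We compare polygons by the second moments of their slopes.

\begin{lemma}\label{L:abel}
Let $x_1\leq\cdots\leq x_m$ and $y_1\leq\cdots\leq y_m$ lie in $[0,1]$. Put
$\Gamma(n)=\sum_{i\leq n}(y_i-x_i)$, and suppose that $\Gamma\geq0$ and
$\Gamma(m)=0$. Then $0\leq\sum_i(x_i^2-y_i^2)\leq2\max\Gamma$.
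\end{lemma}

\begin{proof}
By partial summation the sum equals
$\sum_{n<m}\Gamma(n)(x_{n+1}+y_{n+1}-x_n-y_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:lacunary}]
Put $\kappa=\frac{d/e-1}{p-1}$ and $W_r=\sum_{m>r}w_m$. The hypothesis on the
weights gives
$$
\sum_rW_rp^r=\sum_mw_m\frac{p^m-1}{p-1}\leq\kappa.
$$
Define a function of period $d$ on $\Z$ by $u(j)=\sum_rW_r\fr{p^rj/d}$. Since
$\fr{x+y}\leq\fr x+y$ for $y\geq0$, we have
\begin{equation}\label{E:lip}
u(j+l)-u(j)\leq\kappa l/d\qquad\text{for all } l\geq0.
\end{equation}

Each term of $G_{pi-j}$ comes from a decomposition $pi-j=md+l$ with
$m,l\geq0$, in which $x^d$ is used $m$ times and the monomials of $V$ supply
$x^l$. At least $l/e$ such monomials are needed. So the valuation of the term
is at least
$$
\frac{m+l/e}{p-1}=\frac id+\frac{i-j}{d(p-1)}+\frac{\kappa l}{d}.
$$
As $j+l\equiv pi\bmod d$, inequality (\ref{E:lip}) gives
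$\kappa l/d\geq u(pi)-u(j)$. Hence
\begin{equation}\label{E:entry}
\ord A_{ij}\geq s(i)+U(i)-U(j),
\end{equation}
where $U(i)=u(i)+\frac{i}{d(p-1)}$ and
$$
s(i)=\frac id+u(pi)-u(i)=\lfloor i/d\rfloor+\sum_rw_r\fr{p^ri/d}.
$$

By the Cauchy--Binet formula, the coefficient of $T^n$ in $C(T)$ is up to sign
a sum of products $\prod_{r=0}^{a-1}\det(A^{\sigma^r})_{I_{r+1},I_r}$, where
the $I_r$ are sets of $n$ positive integers and $I_a=I_0$. When
(\ref{E:entry}) is applied to such a product, the terms in $U$ cancel. So the
valuation of this coefficient is at least $a$ times the sum of the $n$
smallest values of $s$. We have $s(i)=s_i<1$ for $i<d$ and $s(i)\geq1$ for
$i\geq d$. By (\ref{E:trace}) the slopes of $L(f;T)$ are among those of
$C(T)$. This proves the first assertion. Both polygons end at height
$(d-1)/2$.

For the second assertion take $w_r=1/N$ for $0\leq r<N$. For coprime positive
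integers $m,d$ let
$$
\mathfrak s(m,d)=\sum_{i=1}^{d-1}\Big(\frac id-\frac12\Big)
\Big(\fr{\frac{mi}d}-\frac12\Big)
$$
be the Dedekind sum. The reciprocity law is
$\mathfrak s(m,d)+\mathfrak s(d,m)=\frac{m^2+d^2+1}{12md}-\frac14$, and
Cauchy--Schwarz gives $|\mathfrak s(d,m)|\leq\mathfrak s(1,m)\leq m/12$. So
$\mathfrak s(m,d)\leq\frac1{12}(d/m+m)$ for $m\leq d$. By Lemma \ref{L:abel},
$$
\sum_i\Big(\lambda_i-\frac12\Big)^2\leq\sum_i\Big(s_i-\frac12\Big)^2
=\frac1{N^2}\sum_{0\leq r,r'<N}\mathfrak s(p^{|r-r'|},d)
\leq\frac{3d+4p^{N-1}}{12N}.
$$
The last quantity is at most $\frac{7d}{12N}\leq\frac{d-1}N$.
\end{proof}

\begin{example}
For $d=p+1$ and $e=2$ we may take $w_0=w_1=1/2$. All the $s_i$ equal $1/2$,
and we recover the known fact that $x^{p+1}+a_2x^2+a_1x$ is supersingular. For
$d=3$, $e=1$ and odd $p\equiv2\bmod3$, take $w_1=\frac2{p-1}$ and $w_0=1-w_1$.
Then $s_1=\frac{p+1}{3(p-1)}$, which is the generic first slope found in
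\cite{Sperber}.
\end{example}

\begin{proof}[Proof of Theorem \ref{T:threshold}\,2)]
Take $w_1=w:=\min(\frac12,\kappa)$ and $w_0=1-w$ in Theorem \ref{T:lacunary}.
Since $e\leq d/2$, we have $w\geq\frac12\min(1,\frac d{e(p-1)})$.
Multiplication by $p$ permutes the nonzero classes modulo $d$, so
$$
\sum_{i=1}^{d-1}\Big(\frac{i^2}{d^2}-s_i^2\Big)
=w(1-w)\sum_{i=1}^{d-1}\Big(\frac id-\fr{\frac{pi}d}\Big)^2.
$$
Let $\zeta=\exp(2\pi\sqrt{-1}(p-1)/d)$, where $\pi$ is for the moment the real
number. The $i$-th square on the right is at least $|1-\zeta^i|^2/40$. As
$\zeta\neq1$, we have $\sum_i|1-\zeta^i|^2=2d$. So the right side is at least
$wd/40$. By Lemma \ref{L:abel}, the polygon with slopes $s_i$ exceeds $\HP$
somewhere by at least $wd/80$.
\end{proof}

\section{The generic Newton polygon and horizontal flags}\label{S:generic}

The lower bound in Theorem \ref{T:threshold}\,1) is the Hodge bound, and the
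upper bound is trivial for $p=2$. So let $p\geq3$, and keep the notation of
Section \ref{S:Dwork}. The principle that the connection restricts the generic
slopes is also behind the theorem of Drinfeld and Kedlaya \cite{DK}. Here we
apply it to all the valuations $v_s$ at once.

Choose $\varpi$ so that the slopes of $\GNP(f;e)$ lie in $\Z\ord\varpi$.
Complete the fraction field of $R$, pass to the maximal unramified extension,
and complete again. Call the result $\cK$. It is discretely valued, with
rational value group and separably closed residue field. The map $\sigma$ and
the derivations $\partial/\partial a_t$ extend to $\cK$. The first preserves
$\ord$ and the others do not decrease it. Formula (\ref{E:horizontal}) and
Lemma \ref{L:norm} remain true for $H_\cK=H\otimes_R\cK$.

The next lemma is a standard refinement of the slope filtration. We need it
also for those $n$ that are not vertices.

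\begin{lemma}\label{L:flag}
For each $0\leq n\leq d-1$ there is a subspace $H_n\subseteq H_\cK$ of
dimension $n$, stable under $F$ and all $\nabla_t$, on which $F$ has the $n$
smallest slopes of $\GNP(f;e)$.
\end{lemma}

\begin{proof}
Let $\ord\varpi^m$ be the smallest slope and put $F'=\varpi^{-m}F$. The
iterates of $F'$ are bounded and do not tend to zero. So $F'$ preserves a
lattice, and its reduction is a $p$-linear map that is not nilpotent. The
reduction of $F'-1$ is an \'etale isogeny of a vector group. Since the residue
field is separably closed, it is surjective on rational points and has a
nonzero rational point in its kernel. Successive approximation gives
$v\neq0$ with $F'v=v$. By (\ref{E:horizontal}) we have
$\nabla_tv=pa_t^{p-1}F'\nabla_tv$. Iterating this relation gives
$\nabla_tv=0$. Put $H_1=\cK v$ and repeat the argument on the quotient.
\end{proof}

Fix $1\leq n\leq d-1$. Let $\omega$ generate $\bigwedge^nH_n$, and let $P_I$
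be its Pl\"ucker coordinates in the monomial basis. Here $I$ runs over the
subsets of $\{1,\ldots,d-1\}$ with $n$ elements. Put
$$
v_s(\omega)=\min_I\Big(\ord P_I-s\sum_{j\in I}j\Big).
$$

\begin{proposition}\label{P:closed}
Let $s$ be irrational, and let $I$ attain the minimum in $v_s(\omega)$. Let
$1\leq t\leq e$ and $st>\frac1{p-1}$. If $j\in I$ and $j+t\leq d-1$, then
$j+t\in I$.
\end{proposition}

\begin{proof}
Since $s$ is irrational, for a nonzero element of $H_\cK$ the minimum defining
$v_s$ is attained at a single exponent. Call it the dominant exponent. The
space $H_n$ has a basis
$$
y_j=x^j+\sum_{i\notin I}X_{ij}x^i\qquad(j\in I),
$$
where $X_{ij}=\pm P_{I\cup\{i\}\setminus\{j\}}/P_I$. The minimality of $I$
gives $v_s(X_{ij}x^i)\geq v_s(x^j)$, and the inequality is strict by
irrationality. So $y_j$ has dominant exponent $j$. It follows that every
nonzero element of $H_n$ has its dominant exponent in $I$.

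Now $H_n$ contains
$$
\nabla_ty_j=\pi x^{j+t}+\sum_{i\notin I}\pi X_{ij}x^{i+t}
+\sum_{i\notin I}\frac{\partial X_{ij}}{\partial a_t}x^i.
$$
Each term of the first sum has larger $v_s$ than $\pi x^{j+t}$. By Lemma
\ref{L:norm}\,1) this remains so after reduction. Each term of the second sum
has $v_s>-sj$, and $-sj>v_s(\pi x^{j+t})$ because $st>\frac1{p-1}$. Hence
$\nabla_ty_j$ is nonzero with dominant exponent $j+t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:threshold}\,1)]
Let $I_0=\{d-n,\ldots,d-1\}$ and $S=\sum_{j\in I_0}j$. Then
$S/d=n-\HP(n)\leq d/2$. Proposition \ref{P:closed} with $t=1$ shows that $I_0$
attains the minimum for all irrational $s>\frac1{p-1}$. So we may normalize
$P_{I_0}=1$. The function
$$
\Delta(s):=-sS-v_s(\omega)
$$
is continuous, piecewise linear, nonnegative and nonincreasing, and it
vanishes for $s\geq\frac1{p-1}$. If $I$ attains the minimum at an irrational
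$s$, then
$$
-\Delta'(s)=S-\sum_{j\in I}j
=\#\{(j,i):\ j\in I,\ i\notin I,\ j<i\leq d-1\}.
$$
This number is always at most $d^2/4$.

Let $\tau_0=\lceil e/2\rceil$. Suppose $2\leq\tau\leq\tau_0$ and
$(p-1)s>1/\tau$. Proposition \ref{P:closed} applies to all $t$ with
$\tau\leq t\leq2\tau-1$, and every integer $\geq\tau$ is a sum of such $t$. So
if $j_0=\min I$, then $I$ contains all integers from $j_0+\tau$ to $d-1$. The
pairs counted above therefore lie in $[j_0,j_0+\tau-1]$, and there are at most
$\tau^2/4$ of them. Integrating $-\Delta'$, we get
$$
(p-1)\Delta(0)\leq\frac{d^2}{4\tau_0}
+\sum_{\tau=2}^{\tau_0}\frac{\tau^2}4\Big(\frac1{\tau-1}-\frac1\tau\Big)
\leq\frac{d^2}{2e}+\frac e4.
$$

By Lemma \ref{L:flag} we have $(\bigwedge^nF)\omega=c\,\omega$ with
$\ord c=\GNP(f;e)(n)$. So $(\bigwedge^n\alpha)\omega$ has coordinates
$p^nc^{-1}\sigma(P_I)$. Lemma \ref{L:norm}\,2), applied to exterior powers,
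gives $n-\ord c+v_{ps_0}(\omega)\geq v_{s_0}(\omega)$. Thus
$$
n-\ord c\geq(p-1)s_0S-\Delta(s_0)+\Delta(ps_0)
\geq\Big(1-\frac1p\Big)^2\frac Sd-\Delta(0).
$$
We conclude that
$$
\GNP(f;e)(n)-\HP(n)\leq\frac dp+\frac1{p-1}\Big(\frac{d^2}{2e}+\frac e4\Big)
\leq\frac{2d^2}{e(p-1)}.\qedhere
$$
\end{proof}

\section{Witt vectors and fibre products}\label{S:Witt}

In the proof of Theorem \ref{T:lacunary}, the lower terms of $f$ had little
effect on the first $N$ iterates of Frobenius. We now express this in a form
that applies to any curve, using Serre's Witt vector cohomology
\cite{Serre:1}. For a curve $Y$ over $k$, the group $H^1(Y,W_N\cO_Y)$ is a
$W(k)$-module of finite length. Raising Witt coordinates to the $p$-th power
induces a $\sigma$-linear endomorphism $F$ of it. Put
$$
\rho_N(Y):=\len F^NH^1(Y,W_N\cO_Y).
$$
Let $M=H^1_{\rm crys}(Y/W(k))$, with its operators $F$ and $V=pF^{-1}$. We use
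the standard $F$-equivariant isomorphism $H^1(Y,W_N\cO_Y)\cong M/V^NM$ (see
\cite[II.3]{Illusie}).

\begin{lemma}\label{L:rho}
One has $\delta(Y)\leq\rho_N(Y)/N$.
\end{lemma}

\begin{proof}
Let $M'$ be the projection of $M$ to the summand of $M[1/p]$ with slopes less
than $1/2$. It is a lattice stable under $F$ and $V$, and $F^N(M/V^NM)$ maps
onto $F^N(M'/V^NM')$. The length of the latter is at least
$$
\len(M'/V^NM')-\len(M'/F^NM')
=N\sum_{\lambda_i<1/2}(1-\lambda_i)-N\sum_{\lambda_i<1/2}\lambda_i,
$$
which is $N\delta(Y)$.
\end{proof}

The following estimate is the main step. The error term does not involve the
genus of $Z$.

\begin{proposition}\label{P:fibre}
Let $Z$ be a curve and $Z\to\PP^1$ a finite map of degree $b$. Let $X$ be a
curve of genus $h$, and let $t:X\to\PP^1$ be finite and separable of degree
$n$. Suppose that $X\times_{\PP^1}Z$ is irreducible, and let $Y$ be its
normalization. Then
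$$
\rho_N(Y)\leq n\rho_N(Z)+b(n+h-1)p^{2N}.
$$
\end{proposition}

\begin{proof}
Vector bundles on $\PP^1$ split, so
$t_*\cO_X\cong\bigoplus_{i=1}^n\cO(-m_i)$. Since $h^0(\cO_X)=1$, all $m_i$ are
nonnegative. Comparing Euler characteristics gives $\sum m_i=n+h-1$. In other
words there are $\phi_1,\ldots,\phi_n\in k(X)$ with
$t_*\cO_X=\bigoplus_i\cO(-m_i\infty)\phi_i$. Let $D$ be the pullback of
$\infty$ to $Z$, and let $\nu:Y\to Z$ be the projection.

For $m\geq0$ let $J_m\subseteq W_N\cO_Z$ be the sheaf of Witt vectors
$(z_0,\ldots,z_{N-1})$ with $z_r\in\cO_Z(-mp^rD)$. It is the ideal generated
locally by the Teichm\"uller lift of an equation of $mD$. The quotient
$W_N\cO_Z/J_m$ is supported on $D$ and has length
$\sum_{r<N}bmp^r\leq bmp^N$. Consider the maps of sheaves
$$
\mu:\bigoplus_iJ_{m_i}\to\nu_*W_N\cO_Y,\qquad
\mu':\bigoplus_iJ_{p^Nm_i}\to\nu_*W_N\cO_Y
$$
given on the $i$-th summand by multiplication with the Teichm\"uller lifts
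$[\phi_i]$ and $[\phi_i^{p^N}]$, respectively. Since $F$ is a ring
homomorphism, $F^N\mu=\mu'F^N$.

Remove from $\PP^1$ the point $\infty$ and the branch points of $t$. Over the
remaining open set $t$ is \'etale. So for every $r$ the elements $\phi_i^{p^r}$
form a basis of $t_*\cO_X$ there, and hence a basis of $\nu_*\cO_Y$ over the
preimage in $Z$. The formula $[\phi]V^r[z]=V^r[\phi^{p^r}z]$ now shows that,
over this preimage, $\mu$ is surjective on each graded piece of the
$V$-filtration. Thus the cokernel of $\mu$ has finite support. As $Z$ has
dimension one, $H^1(\mu)$ is surjective. It follows that
$$
F^NH^1(Y,W_N\cO_Y)=H^1(\mu')\Big(\bigoplus_iB_i\Big),
$$
where $B_i$ is the image of $F^N:H^1(Z,J_{m_i})\to H^1(Z,J_{p^Nm_i})$.

The natural map $H^1(Z,J_{p^Nm_i})\to H^1(Z,W_N\cO_Z)$ sends $B_i$ into the
image of $F^N$. Its kernel is a quotient of $H^0(Z,W_N\cO_Z/J_{p^Nm_i})$. Hence
$\len B_i\leq\rho_N(Z)+bm_ip^{2N}$. Summing over $i$ proves the proposition.
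\end{proof}

We apply this to one hyperelliptic curve for each $N$. From now on put
$d=8p^{2N}+1$, and let $Z_N\to\PP^1$ be the double cover
$$
y^2=t^d+1\quad(p\neq2),\qquad y^2+y=t^d\quad(p=2).
$$
In both cases the genus is $(d-1)/2$ and the different has degree $d+1$.

\begin{lemma}\label{L:seed}
One has $\rho_N(Z_N)\leq\frac d4\sqrt{5N}$.
\end{lemma}

\begin{proof}
The $d$-th roots of unity act on $Z_N$ by $t\mapsto\zeta t$. The regular
differentials have the basis $t^{j-1}dt/y$ for $p\neq2$, and $t^{j-1}dt$ for
$p=2$, with $0<j<d/2$. So they afford the characters $\zeta\mapsto\zeta^j$ with
$0<j<d/2$. By duality $H^1(Z_N,\cO)=M/VM$ affords those with $d/2<j<d$. Hence
$M=\bigoplus M_j$, where $j$ runs over the nonzero classes modulo $d$ and each
eigenspace $M_j$ has rank one. Put $\varepsilon(j)=1$ if $\fr{j/d}<1/2$ and
$\varepsilon(j)=0$ otherwise. Since $FV=p$, the description of $M/VM$ gives
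$$
FM_j=p^{\varepsilon(j)}M_{pj},\qquad VM_{pj}=p^{1-\varepsilon(j)}M_j.
$$
Therefore $F^NM\cap M_j=p^{\alpha_j}M_j$ and $V^NM\cap M_j=p^{\beta_j}M_j$,
where
$$
\alpha_j=\sum_{r=-N}^{-1}\varepsilon(p^rj),\qquad
\beta_j=\sum_{r=0}^{N-1}(1-\varepsilon(p^rj)).
$$
Let $\chi$ be the function on $\R/\Z$ equal to $-1$ on $(0,\frac12)$ and to
$1$ on $(\frac12,1)$. Put $S_j=\sum_{r=-N}^{N-1}\chi(p^rj/d)$, where $p^rj$ is
computed modulo $d$. Then $\beta_j-\alpha_j=S_j/2$ and $S_{-j}=-S_j$. So
$$
\rho_N(Z_N)=\sum_j\max(0,\beta_j-\alpha_j)=\frac14\sum_j|S_j|.
$$

For $r\geq0$ the function $\chi(x)\chi(p^rx)$ is constant between consecutive
multiples of $1/(2p^r)$. None of the points $j/d$ is such a multiple, and each
of these $2p^r$ intervals contains $d/(2p^r)$ of the points, up to an error of
at most $1$. Hence
$$
\sum_j\chi(j/d)\chi(p^rj/d)\leq d\int_0^1\chi(x)\chi(p^rx)\,dx+2p^r.
$$
The integral is $p^{-r}$ when $p^r$ is odd and $0$ when $p^r$ is even.
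Expanding the square, we obtain $\sum_jS_j^2\leq2N(2d+4p^{2N})\leq5Nd$. By
Cauchy--Schwarz, $\sum_j|S_j|\leq d\sqrt{5N}$.
\end{proof}

Combining the three results, we find that for $Z=Z_N$ the curve $Y$ of
Proposition \ref{P:fibre} satisfies
\begin{equation}\label{E:main}
\delta(Y)\leq\frac{\sqrt5\,nd}{4\sqrt N}+\frac{2(n+h)p^{2N}}N.
\end{equation}

\section{Nearly supersingular double covers}\label{S:cover}

The fibre product with $Z_N$ only reaches genera in certain arithmetic
progressions. To reach every genus we twist it by a double cover with little
ramification.

\begin{proof}[Proof of Theorem \ref{T:cover}]
As $d+1$ is even, we can write
$$
(2g-2)-2(2h-2)=n(d+1)+2r,\qquad 1\leq r\leq(d+1)/2.
$$
Then $n(d+1)\leq2g$. The hypothesis on $g$ implies $g\geq(h+1)(d+1)+2h$, and
this gives $n\geq2h+1$. So a reduced divisor of degree $n$ on $X$ is the polar
divisor of a function $t$. The map $t:X\to\PP^1$ has degree $n$, and it is
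separable because its poles are simple.

There is a separable double cover $X'\to X$ whose different has degree $2r$.
For odd $p$, take any $2r$ points as branch points; this is possible since a
line bundle of even degree has a square root. For $p=2$, take a point $Q$ with
local parameter $z$. The map $v\mapsto v^2+v$ is surjective on
$$
H^1(X,\cO_X)=k((z))\big/\big(k[[z]]+\cO(X\setminus\{Q\})\big).
$$
So some $u\in\cO(X\setminus\{Q\})$ is congruent to $z^{1-2r}+v^2+v$ modulo
$k[[z]]$, for some $v\in k((z))$. The cover $y^2+y=u$ has the required
different. In both cases $X'$ has genus $h'=2h-1+r$.

Compose $t$ with an automorphism of $\PP^1$ so that the branch points of
$X'\to\PP^1$ avoid those of $Z_N\to\PP^1$. Then $X''=X\times_{\PP^1}Z_N$ is a
smooth double cover of $X$ whose different has degree $n(d+1)$. The covers $X'$
and $X''$ of $X$ have disjoint nonempty branch loci. Therefore
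$$
Y'=X'\times_XX''=X'\times_{\PP^1}Z_N
$$
is a smooth connected Galois cover of $X$ with group $(\Z/2)^2$. Let $Y$ be its
third intermediate double cover. At each branch point one of $X'$ and $X''$ is
split, and $Y$ is locally isomorphic to the other. So the different of
$Y\to X$ has degree $n(d+1)+2r$, and $Y$ has genus $g$.

The Jacobian of $Y$ is an isogeny factor of that of $Y'$, so
$\delta(Y)\leq\delta(Y')$. Apply (\ref{E:main}) to the map $X'\to\PP^1$, which
has degree $2n$. This gives
$$
\delta(Y)\leq\frac{\sqrt5\,nd}{2\sqrt N}+\frac{4np^{2N}+2h'p^{2N}}N.
$$
Here $nd\leq2g$ and $4np^{2N}\leq nd/2\leq g$. Also
$$
2h'p^{2N}\leq(4h+d+1)p^{2N}\leq10(h+1)p^{4N}\leq g.
$$
Hence $\delta(Y)\leq(\sqrt5+2)g/\sqrt N\leq5g/\sqrt N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:moduli}]
The locus is closed because Newton polygons rise under specialization. Put
$h=\lfloor g/(10p^{4N})\rfloor-1\geq2$. Consider the pairs
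$(Y,X)\in\cM_g(k)\times\cM_h(k)$ such that $\delta(Y)\leq\epsilon g$ and $Y$
is a separable double cover of $X$. They form a constructible set. By Theorem
\ref{T:cover} it maps onto $\cM_h(k)$. Its projection to $\cM_g(k)$ has finite
fibres, because $Y$ has finitely many involutions. So the locus has dimension
at least $3h-3\geq\frac{3g}{10p^{4N}}-9$.

By Oort \cite{Oort}, the stratum of a symmetric polygon $\xi$ has codimension
$\sum_{i=1}^g\lceil\xi(i)\rceil$ in $\cA_g\otimes k$. If
$\delta\leq\epsilon g$, then $\xi(i)\geq(i-\epsilon g)/2$ for all $i$. The sum
is then at least $(1-2\epsilon)g^2/4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:good}]
By a theorem of Serre \cite{Serre:2} there are $c_0>0$ and curves $X$ over
$\F_q$ of arbitrarily large genus $h$ with $\#X(\F_q)\geq c_0h$. By the Weil
bound such a curve has a closed point of degree $n=4h+3$. Let $t\in\F_q(X)$
have this point as its polar divisor. Fix $N\geq9/\epsilon^2$, and let $Y$ be
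the normalization of $X\times_{\PP^1}Z_N$.

Let $B$ be the degree of the different of $Y\to X$. For $p=2$ the map $t$ is
unramified over the only branch point of $Z_N$, so $B=n(d+1)$. For odd $p$,
the number $B$ counts the points of odd ramification index in $d+1$ fibres of
$t$. The ramification indices of $t$ that exceed $1$ add up to at most
$2(2h-2+2n)\leq5n$. So in both cases $n(d-4)\leq B\leq n(d+1)$. In particular
$Y$ is geometrically connected, and its genus $g$ satisfies
$$
n(d-4)/2\leq g\leq2h+n(d+1)/2.
$$
Since $h\leq n/4$ and $d\geq33$, inequality (\ref{E:main}) gives
$\delta(Y)\leq nd/\sqrt N\leq3g/\sqrt N\leq\epsilon g$.

The cover $Y$ and its quadratic twist have $2\#X(\F_q)$ rational points
between them, and they have the same slopes. So one of them has at least
$c_0h$ rational points. As $g/h$ is bounded in terms of $p$ and $N$, the
corollary follows.
\end{proof}

\begin{thebibliography}{99}

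\bibitem{Berthelot}
{\sc Pierre Berthelot:} Cohomologie rigide et th\'eorie de Dwork: le cas des
sommes exponentielles. {\it Ast\'erisque} {\bf 119--120} (1984), 17--49.

\bibitem{Blache}
{\sc R\'egis Blache:} Valuation of exponential sums and the generic first slope
for Artin--Schreier curves. {\it J. Number Theory} {\bf 132} (2012),
2336--2352.

\bibitem{BF}
{\sc R\'egis Blache; \'Eric F\'erard:} Newton stratification for polynomials:
the open stratum. {\it J. Number Theory} {\bf 123} (2007), 456--472.

\bibitem{BFZ}
{\sc R\'egis Blache; \'Eric F\'erard; Hui June Zhu:} Hodge--Stickelberger
polygons for $L$-functions of exponential sums of $P(x^s)$.
{\it Math. Res. Lett.} {\bf 15} (2008), 1053--1071.

\bibitem{BP}
{\sc Jeremy Booher; Rachel Pries:} Realizing Artin--Schreier covers of curves
with minimal Newton polygons in positive characteristic.
{\tt arXiv:2003.09027}.

\bibitem{DK}
{\sc Vladimir Drinfeld; Kiran Kedlaya:} Slopes of indecomposable
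$F$-isocrystals. {\it Pure Appl. Math. Q.} {\bf 13} (2017), 131--192.

\bibitem{Dwork}
{\sc Bernard Dwork:} On the zeta function of a hypersurface.
{\it Publ. Math. IH\'ES} {\bf 12} (1962), 5--68.

\bibitem{GV}
{\sc Gerard van der Geer; Marcel van der Vlugt:} On the existence of
supersingular curves of given genus. {\it J. Reine Angew. Math.} {\bf 458}
(1995), 53--61.

\bibitem{Griffon}
{\sc Richard Griffon:} A Brauer--Siegel theorem for Fermat surfaces over finite
fields. {\tt arXiv:1612.08721}.

\bibitem{Illusie}
{\sc Luc Illusie:} Complexe de de Rham--Witt et cohomologie cristalline.
{\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 12} (1979), 501--661.

\bibitem{Katz}
{\sc Nicholas Katz:} Slope filtration of $F$-crystals. {\it Ast\'erisque}
{\bf 63} (1979), 113--164.

\bibitem{KM}
{\sc Joe Kramer-Miller:} Some unlikely intersections between the Torelli locus
and Newton strata in $\cA_g$. {\tt arXiv:2006.04927}.

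\bibitem{KMU}
{\sc Joe Kramer-Miller; James Upton:} Newton polygons of sums on curves II:
variation in $p$-adic families. {\tt arXiv:2110.08657}.

\bibitem{LMPT}
{\sc Wanlin Li; Elena Mantovan; Rachel Pries; Yunqing Tang:} Newton polygon
stratification of the Torelli locus in PEL-type Shimura varieties.
{\tt arXiv:1811.00604}.

\bibitem{LL}
{\sc Chunlei Liu; Wenxin Liu:} $T$-adic exponential sums of polynomials in one
variable. {\tt arXiv:0911.0511}.

\bibitem{Oort}
{\sc Frans Oort:} Newton polygon strata in the moduli space of abelian
varieties. {\it Moduli of abelian varieties}, Progr. Math. {\bf 195},
Birkh\"auser, 2001, 417--440.

\bibitem{Pries}
{\sc Rachel Pries:} Current results on Newton polygons of curves.
{\tt arXiv:1806.04654}.

\bibitem{Serre:1}
{\sc Jean-Pierre Serre:} Sur la topologie des vari\'et\'es alg\'ebriques en
caract\'eristique $p$. {\it Symposium internacional de topolog\'{\i}a
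algebraica}, Mexico, 1958, 24--53.

\bibitem{Serre:2}
{\sc Jean-Pierre Serre:} Sur le nombre des points rationnels d'une courbe
alg\'ebrique sur un corps fini. {\it C. R. Acad. Sci. Paris} {\bf 296} (1983),
397--402.

\bibitem{Sperber}
{\sc Steven Sperber:} On the $p$-adic theory of exponential sums.
{\it Amer. J. Math.} {\bf 108} (1986), 255--296.

\bibitem{Ulmer}
{\sc Douglas Ulmer:} On the Brauer--Siegel ratio for abelian varieties over
function fields. {\tt arXiv:1806.01961}.

\bibitem{Wan}
{\sc Daqing Wan:} Variation of $p$-adic Newton polygons for $L$-functions of
exponential sums. {\it Asian J. Math.} {\bf 8} (2004), 427--472.

\bibitem{Yang}
{\sc Roger Yang:} Newton polygons of $L$-functions of polynomials of the form
$x^d+\lambda x$. {\it Finite Fields Appl.} {\bf 9} (2003), 59--88.

\bibitem{Zhu:1}
{\sc Hui June Zhu:} $p$-adic variation of $L$ functions of one variable
exponential sums, I. {\it Amer. J. Math.} {\bf 125} (2003), 669--690.

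\bibitem{Zhu:2}
{\sc Hui June Zhu:} Asymptotic variation of $L$ functions of one-variable
exponential sums. {\tt arXiv:math/0206284}.

\bibitem{Zhu:3}
{\sc Hui June Zhu:} Generic A-family of exponential sums.
{\tt arXiv:1308.0783}.

\end{thebibliography}
\end{document}
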